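\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{The Exact Price of Tolerance in the Gaussian Sequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tolerant test must accept every distribution within distance $\epsilon_0$ of a candidate, and reject those at distance $\epsilon_1$ or more. For the $d$-dimensional Gaussian sequence model under the $\ell_1$ norm, Kania, Manole, Wasserman and Balakrishnan found the smallest detectable gap $\epsilon_1-\epsilon_0$ up to polylogarithmic factors, for fixed error probabilities and for tolerances up to the functional estimation rate. We find this gap up to a factor $1+o(1)$, for every tolerance and for all error probabilities that are not exponentially small in $d$. The result includes the limiting profiles of both transitions between regimes. The constants are the values of extremal problems for entire functions. In the interpolation regime, the constant varies with the exponent of the tolerance, through an obstacle problem in the complex plane.
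\end{abstract}

\tableofcontents

\section{Introduction}

The predictions of a scientific theory are seldom known exactly. When they come from a simulator or from an approximate calculation, a goodness-of-fit test may end up detecting the error of the approximation rather than a failure of the theory. Tolerant testing \citep{Ing,PRR} guards against this by replacing the predicted distribution with a ball around it. The protection is paid for in power, and an analyst who chooses the radius of the ball needs to know the price.

The benchmark for this question is the Gaussian sequence model. One observes $X\sim\mathcal N(v,\sigma^2I_d)$ and tests
\begin{equation}\label{eq:problem}
H_0:\norm{v}_1\le\epsilon_0\quad\text{versus}\quad H_1:\norm{v}_1\ge\epsilon_1 .
\end{equation}
The smallest gap $\epsilon_1^*-\epsilon_0$ at which the two error probabilities can be held to $\alpha$ and $\beta$ is the critical separation. Let $\lambda=\epsilon_0/\sigma$. The main theorem of \citet{KMWB} states that, for fixed $\alpha,\beta$ and $\lambda\lesssim d$, it equals $\sigma(d^{3/4}+\sqrt{d\lambda})$ up to polylogarithmic factors in $d$.

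A result at this resolution cannot tell an efficient test from one that loses an unbounded factor. Nor does it describe large tolerances, or the very small levels at which discoveries are claimed. In this work we compute the critical separation of \eqref{eq:problem} exactly to first order, jointly in the tolerance and the error probabilities.

\paragraph*{Outline} Section \ref{sec:overview} summarizes the results and Section \ref{sec:framework} fixes the framework. Section \ref{sec:model} states the main theorem, followed by the upper and lower bounds that make it up. Section \ref{sec:discussion} lists what is left open. Complete proofs are in the supplementary material.

\paragraph*{Notation} We write $a\sim b$ if $a/b\to1$, and $a\ll b$ if $a/b\to0$. Positive constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, may depend on objects held fixed, but never on $d$ or $v$. The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi=1-\bar\Phi$. For scalar $v$ we put $E_vg=Eg(v+Z)$, and for a measure $\pi$ we put $\pi f=\int f\,d\pi$. A complex variable is written $w=x+\ii y$. An entire function is called real if it is real on $\R$.

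\subsection{Overview of main results}\label{sec:overview}

Let $z=z_\alpha+z_\beta$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. For fixed error probabilities, our result reads as follows.

\begin{theorem}[Special case of Theorem \ref{thm:main} in Section \ref{sec:exact}]\label{thm:informal}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $d\to\infty$. Then $(\epsilon_1^*-\epsilon_0)/\sigma$ is asymptotically equivalent to
\[
\left\{\begin{array}{lll}
2^{1/4}z^{1/2}d^{3/4},&\lambda\ll\sqrt d,&\text{(Free tolerance)}\\[1.5ex]
m\big(\lambda/(z\sqrt d)\big)^{1/2}z^{1/2}d^{3/4},&\lambda\asymp\sqrt d,&\text{(First transition)}\\[1.5ex]
\dfrac1{\sqrt{\kappa S(\theta)}}\cdot\dfrac{\sqrt{d\lambda}}{\log^{1/4}(\lambda^2/d)},&\sqrt d\ll\lambda\ll d/\sqrt{\log d},&\text{(Interpolation)}\\[3ex]
\Psi\big(\lambda\sqrt{\log d}/d\big)\cdot d/\sqrt{\log d},&\lambda\asymp d/\sqrt{\log d},&\text{(Second transition)}\\[1.5ex]
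2\beta_*\,d/\sqrt{\log d},&\lambda\gg d/\sqrt{\log d},&\text{(Functional estimation)}
\end{array}\right.
\]
where $\theta=\log(d/\lambda)/\log(\lambda^2/d)$ and $\beta_*\approx0.28017$ is Bernstein's constant. The number $\kappa$ and the functions $m,S,\Psi$ are universal, and are defined in Section \ref{sec:exact}.
\end{theorem}

In the interpolation regime, the bounds of \citet{KMWB} are of orders $\sqrt{d\lambda}\log^{-1/4}d$ and $\sqrt{d\lambda}$. Theorem \ref{thm:informal} identifies both the logarithm and the constant. The constant always lies between $1$ and $1.11$, but it is not the same throughout the regime. If $\lambda=d^\gamma$, then $\theta=(1-\gamma)/(2\gamma-1)$, and $S(\theta)$ falls continuously from $2/\sqrt\pi$ to $1$ as $\gamma$ goes from $1/2$ to $1$. The cause is that most coordinates of a null vector are close to zero, so a test can afford a much larger variance away from zero than at zero.

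The theorem also locates the end of free tolerance. The function $m$ is strictly increasing, so tolerance costs nothing to first order if and only if $\lambda\ll z\sqrt d$. Finally, Theorem \ref{thm:main} allows $\alpha$ and $\beta$ to vanish at unrelated speeds. They affect the separation per coordinate only by replacing $d$ with the effective dimension $d/z^2$.

\subsection{Related Work}

For a simple null, sharp asymptotics are classical \citep{IS}, and they give the first line of Theorem \ref{thm:informal} when $\lambda=0$. \citet{Ing} found the order of the free tolerance regime. \citet{CJKL} discovered the interpolation regime for discrete distributions, and \citet{KMWB} established it for \eqref{eq:problem}. Both lower bounds pass through polynomials lying between $|x|-B$ and $A|x|$. Our function $\Psi$ is the analogue of that dual problem of \citet{CJKL} for entire functions.

Large tolerances are tied to the estimation of $\norm v_1$, studied by \citet{LNS} and \citet{CL}. The latter obtained the exact risk for bounded means, in terms of $\beta_*$, and its order for unrestricted means. From these works we take the idea of estimating a smooth surrogate of $|v|$ without bias. The device of adding imaginary noise is from \citet{LNS}.

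Our lower bounds dualize a chi-squared modulus of continuity, in the manner of \citet{DL} and \citet{PW}. For small error probabilities we use the Jeffreys divergence bound of \citet{Kim}, who obtained rates for simple nulls, and a truncation in the spirit of \citet{Cat}. Obstacle problems and $\bar\partial$ estimates are standard tools for weighted spaces of entire functions \citep{HM,Hor}. \citet{Kip} discusses the role of sharp constants in distribution testing.

\section{The minimax framework for tolerant testing}\label{sec:framework}

A test is a measurable map $\psi:\R^d\to[0,1]$. It is valid if $E_v\psi\le\alpha$ whenever $\norm v_1\le\epsilon_0$, and powerful if $\sup_{\norm v_1\ge\epsilon_1}E_v(1-\psi)<\beta$. As in \citet{KMWB}, $\epsilon_1^*$ is the infimum of those $\epsilon_1\ge\epsilon_0$ for which a valid and powerful test exists. The tests that we construct are not randomized.

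Limits are taken along any sequence of problems $(d,\sigma,\epsilon_0,\alpha,\beta)$ with
\begin{equation}\label{eq:assume}
d\to\infty,\qquad\limsup(\alpha+\beta)<1,\qquad\log\frac1{\alpha\beta}\ll d .
\end{equation}
The second condition implies $z_\alpha,z_\beta\ge-C$, $z\ge c$ and $\log(1/\alpha\beta)\asymp z^2$. We use the normalized quantities
\[
a=\frac\lambda d,\qquad\Delta=\frac{\epsilon_1^*-\epsilon_0}{\sigma d},\qquad D=\frac d{z^2},\qquad\ell=a\sqrt D=\frac\lambda{z\sqrt d}.
\]
The third condition says that $D\to\infty$. After rescaling $X$, we take $\sigma=1$ in all arguments.

\section{The Gaussian sequence model}\label{sec:model}

\subsection{Exact tolerant testing under the $\ell_1$ norm}\label{sec:exact}

We first define the constants. Let $\cE$ be the set of even real entire functions of exponential type at most $1$. With all inequalities imposed on $\R$, put
\begin{align*}
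\Psi(t)&=\inf\{(A-1)t+B:\ A\ge1,\ B\ge0,\ F\in\cE,\ |x|-B\le F(x)\le A|x|\},\\
\kappa&=\sup\{F''(0)/2:\ F\in\cE,\ 0\le F(x)\le|x|\},\\
\beta_*&=\inf_{F\in\cE}\sup_{x\in\R}\big|F(x)-|x|\big| .
\end{align*}
The last number is Bernstein's constant; see \citet{Lub}. We show in Appendix \ref{app:end} that $0.818<\kappa<0.872$. For an entire function $f$, let $\norm f_*^2=\sum_{k\ge0}|f^{(k)}(0)|^2/k!$, and put
\[
m(\ell)=\inf\{A\ell+\norm f_*:\ A>0,\ f\text{ even real entire},\ f''(0)=2,\ 0\le f(x)\le A|x|\}.
\]
Both $m$ and $\Psi$ are finite infima of nondecreasing affine functions, so they are concave, nondecreasing and continuous. The constraint $f''(0)=2$ forces $\norm f_*\ge\sqrt2$. Taking $f=x^2e^{-sx^2}$ with $s\downarrow0$ shows that $m(0)=\sqrt2$.

The remaining constant comes from an obstacle problem. For $\theta\in[0,\infty]$, let
\[
Q_\theta(x+\ii y)=\tfrac12\big(1+y^2+\min(x^2,\theta)\big).
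\]
Let $\cU_\theta$ be the set of subharmonic functions on $\C$ that are at most $Q_\theta$ everywhere and at most $0$ on $\R$. Define
\[
u_\theta=\sup_{u\in\cU_\theta}u,\qquad S(\theta)=\lim_{y\downarrow0}u_\theta(\ii y)/y .
\]
The following lemma is proved in Appendix \ref{app:obstacle}.

\begin{lemma}[The obstacle problem]\label{lem:obstacle}
We have $0\le u_\theta\in\cU_\theta$, and $u_\theta(w)=(S(\theta)+O(|w|))|y|$ as $w\to0$. If $\theta<\infty$, then $u_\theta(w)\le\sqrt{1+\theta}\,|y|$ for $|y|\le\sqrt{1+\theta}$. The function $S$ is concave, nondecreasing and continuous on $[0,\infty]$, with $S(0)=1$ and $S(\infty)=2/\sqrt\pi$.
\end{lemma}

When $\ell\to\infty$, we set $\bar a=a\wedge1$ and
\begin{equation}\label{eq:tau}
N=\log(\bar a^2D),\qquad\theta=\frac{\log(1/\bar a)}N,\qquad\tau=S(\theta)\sqrt N,\qquad t=a\tau .
\end{equation}
Note that $N=\log(\ell^2\wedge D)\to\infty$.

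\begin{theorem}\label{thm:main}
Under \eqref{eq:assume}, the critical separation for hypotheses \eqref{eq:problem} satisfies
\[
\epsilon_1^*-\epsilon_0\sim\sigma\cdot
\begin{cases}
d^{3/4}\sqrt{z\,m(\ell)},&\text{if }\ell=O(1),\\[1ex]
(d/\tau)\,\Psi(\lambda\tau/d),&\text{if }\ell\to\infty .
\end{cases}
\]
Moreover, $\Psi(t)\sim\sqrt{t/\kappa}$ as $t\to0$, and $\Psi(t)\to2\beta_*$ as $t\to\infty$. The function $m$ is strictly increasing, and $m(\ell)\sim(\ell/\kappa)\sqrt{\pi/(8\log\ell)}$ as $\ell\to\infty$.
\end{theorem}

Every sequence of tolerances has a subsequence of one of these two kinds, so no tolerance is excluded. The theorem follows from Propositions \ref{prop:upA}--\ref{prop:lowB} below, as we verify in Appendix \ref{app:end}.

\subsubsection{The free tolerance regime and the first transition}

A statistic $\sum_ig(X_i)$ has mean $\sum_if(v_i)$, where $f=g*\phi$. Suppose that $f$ is feasible for $m$. Then the mean is at most $A\lambda$ under the null, and the standard deviation is about $\sqrt d\norm f_*$. An alternative with small coordinates $\pm b$ has mean about $db^2$. Equating $db^2$ with $A\lambda+z\sqrt d\norm f_*$ suggests the next result, which is proved in Appendix \ref{app:upA}.

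\begin{proposition}\label{prop:upA}
If $\ell\to\ell_0<\infty$, then $\limsup D^{1/4}\Delta\le\sqrt{m(\ell_0)}$.
\end{proposition}

\subsubsection{The interpolation and functional estimation regimes}

By passing to subsequences, it suffices to treat the case
\begin{equation}\label{eq:regular}
\ell\to\infty,\qquad\theta\to\theta_0\in[0,\infty],\qquad t\to t_0\in[0,\infty].
\end{equation}
To see where $Q_\theta$ comes from, suppose that $a\le1$. The standard deviation of the statistic should stay below $\lambda/z$. This allows a variance of $a^2D=e^N$ per coordinate. Under the null, at most a fraction $a$ of the coordinates exceed $1$ in size, so these may have variance $e^N/a=e^{N(1+\theta)}$. By \eqref{eq:hermite} below, the two variance bounds give $N^{-1}\log|f(\sqrt Nw)|\le Q_\theta(w)+o(1)$. On the real line, $f$ grows only linearly. Thus $\tau$ should be the highest frequency at which $f$ can oscillate near the origin. Lemmas \ref{lem:realize} and \ref{lem:compact} prove the two halves of this statement.

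Let $W$ be the square of the characteristic function of a smooth even density on $[-1/4,1/4]$, smooth also at the endpoints. It has exponential type at most $1/2$ and decreases rapidly on $\R$. Also $W(0)=1$, and $0\le W<1$ elsewhere on $\R$. For $F\in\cE$ and $0<\eta<1/2$, put
\[
F_0(x)=x\,\frac{\int_0^xW}{\int_0^\infty W},\qquad F_\eta(x)=W(\eta x)\frac{F((1-\eta)x)}{1-\eta}+(1-W(\eta x))F_0(x).
\]
Then $0\le F_0(x)\le|x|$, and $|x|-F_0(x)\to0$ as $|x|\to\infty$.

\begin{lemma}[The frequency $\tau$ is attainable]\label{lem:realize}
Assume \eqref{eq:regular}. Fix $\eta\in(0,1/2)$ and $F\in\cE$ with $|F(x)|\le C(1+|x|)$. There are $\nu\in(0,1/4)$ and bounded functions $g=g_d$ such that $f(v)=E|v+Z|+E_vg$ satisfies, for large $d$ and all $v\in\R$,
\[
|\tau f(v)-F_\eta(\tau v)|\le\frac CN(\tau^2v^2\wedge1),\qquad E_vg^2\le Ce^{(1-2\nu)N}\Big(1+\frac{I(|v|>1)}{\bar a}\Big).
\]
\end{lemma}

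Our test adds a correction to the plug-in statistic. With $[\,\cdot\,]_K$ denoting projection onto $[-K,K]$, it rejects for large values of
\begin{equation}\label{eq:T}
T=\norm X_1+\sum_{i=1}^d[g(X_i)]_K,\qquad K=e^{(1-\nu)N}/\bar a .
\end{equation}

\begin{proposition}\label{prop:upB}
Assume \eqref{eq:regular}. If $t_0=0$, then $\limsup\tau\Delta/\sqrt t\le\kappa^{-1/2}$. If $0<t_0<\infty$, then $\limsup\tau\Delta\le\Psi(t_0)$. If $t_0=\infty$, then $\limsup\tau\Delta\le2\beta_*$.
\end{proposition}

The proofs are in Appendices \ref{app:realize} and \ref{app:upB}. The correction cannot be dropped. For fixed $\alpha,\beta$ in the interpolation regime, the fluctuations of $\norm X_1$ are $O(\sqrt d)=o(\lambda)$. The null vector $(\lambda,0,\dots,0)$ raises its mean by $\lambda-O(1)$, while $(b,\dots,b)$ raises it by at most $db^2/\sqrt{2\pi}$. The plug-in test therefore needs $\epsilon_1\gtrsim\sqrt{d\lambda}$, and it loses the unbounded factor $N^{1/4}$.

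\subsection{Lower bounds via duality}

Rather than match moments, we constrain the distance between the two mixtures directly. Let $q\ge\phi/2$ be an even probability density, and write $\norm g_q^2=\int g^2q$. Given $M,\delta>0$ and $a'\ge0$, define
\begin{equation}\label{eq:omega}
\omega=\max\Big\{\pi_1|v|-\pi_0|v|:\ \pi_0|v|\le a',\ \int\frac{(p_1-p_0)^2}q\le\delta^2\Big\}.
\end{equation}
Here $\pi_0,\pi_1$ are symmetric probability measures on $[-M,M]$, and $p_j=\pi_j*\phi$. All statements of this subsection are proved in Appendix \ref{app:low}.

\begin{lemma}[Duality]\label{lem:dual}
The maximum in \eqref{eq:omega} is attained. For each $\omega'>\omega$, there are $A\ge1$, $B_0,B_1\ge0$ and an even $g\in L^2(q)$ such that $f=g*\phi-(g*\phi)(0)$ satisfies
\[
|v|-B_1\le f(v)\le A|v|+B_0\ \text{ on }[-M,M],\qquad(A-1)a'+B_0+B_1+\delta\norm g_q\le\omega' .
\]
\end{lemma}

\subsubsection{Lower bound for the free tolerance regime and the first transition}

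Here we take $q=\phi$. After rescaling, the dual solutions converge to a function that is feasible for $m$.

\begin{proposition}\label{prop:lowA}
If $\ell\to\ell_0<\infty$, then $\liminf D^{1/4}\Delta\ge\sqrt{m(\ell_0)}$.
\end{proposition}

\subsubsection{Lower bound for the interpolation and functional estimation regimes}

Now $q$ is a Gaussian mixture that spreads a little mass far from the origin. This forces the dual solutions to respect the obstacle $Q_\theta$, and the following converse to Lemma \ref{lem:realize} applies.

\begin{lemma}[The frequency $\tau$ cannot be exceeded]\label{lem:compact}
Assume \eqref{eq:regular}. Let $G_d$ be even real entire functions such that, for $|x|\le\sqrt N$ and all $y$,
\[
|G_d(S(\theta)Nx)|\le C(1+N|x|),\qquad|G_d(S(\theta)Nw)|\le CN^3e^{NQ_\theta(w)} .
\]
Then a subsequence of $G_d$ converges locally uniformly on $\C$ to an element of $\cE$.
\end{lemma}

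\begin{proposition}\label{prop:lowB}
Assume \eqref{eq:regular}. If $t_0=0$, then $\liminf\tau\Delta/\sqrt t\ge\kappa^{-1/2}$. If $0<t_0<\infty$, then $\liminf\tau\Delta\ge\Psi(t_0)$. If $t_0=\infty$, then $\liminf\tau\Delta\ge2\beta_*$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The last condition in \eqref{eq:assume} marks a change in the problem. For all $d$ and $\lambda$,
\[
z\sqrt d\le\frac{\epsilon_1^*-\epsilon_0}\sigma\le d+\sqrt{2d\log(1/\alpha)}+\sqrt{2d\log(1/\beta)} .
\]
The lower bound is the Neyman--Pearson lemma for two constant vectors. The upper bound is Gaussian concentration for $\norm X_1$, whose bias lies in $[0,d]$. So, given $\limsup(\alpha+\beta)<1$, the separation is equivalent to $\sigma z\sqrt d$ when $\log(1/\alpha\beta)\gg d$. When $\log(1/\alpha\beta)\asymp d$ it has order $\sigma d$, and we have not determined the constant.

Three other questions remain. We have no closed form for $\kappa$, or for $m$, $\Psi$ and $S$ away from their endpoints, just as none is known for $\beta_*$. Our tests come from existence arguments, and the speed of convergence in Theorem \ref{thm:main} is not quantified. Finally, we have not treated the $\ell_p$ norms with $p>1$.

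\appendix
\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Tools from complex analysis}

We use the following classical facts. The maximum and Phragm\'en--Lindel\"of principles for subharmonic functions can be found in \citet[Section 2.3]{Ran}.

\begin{enumerate}
\item[(F1)] If $F$ has exponential type at most $\rho$, and $|F(x)|\le C(1+|x|)^k$ on $\R$ for an integer $k$, then $|F(w)|\le C'(1+|w|)^ke^{\rho|y|}$. This is \citet[Theorem 6.2.4]{Boas}, applied to $F(w)(w\pm\ii)^{-k}$.

\item[(F2)] Let $u$ be upper semicontinuous on the half-disc $\{|w-x_0|\le r,\ y\ge0\}$ and subharmonic inside it. If $u\le K$ with $K\ge0$, and $u\le0$ on the diameter, then $u(w)\le2Ky/r$ for $|w-x_0|\le r/2$. Indeed, the harmonic measure of the arc is $\frac2\pi\arctan\frac{2ry}{r^2-|w-x_0|^2}$.

\item[(F3)] For a family of subharmonic functions that is locally bounded above, the upper semicontinuous regularization of the supremum is subharmonic. The same holds for the $\limsup$ of such a sequence $h_d$. If $\limsup h_d\le\varphi$ on an open set, with $\varphi$ continuous, then $(h_d-\varphi)_+\to0$ locally uniformly there \citep[Section 3.4]{Ran}.

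\item[(F4)] If $\varphi$ is subharmonic on $\C$ and $\xi$ is smooth with compact support, there is a smooth $h$ with $\bar\partial h=\xi$ and $\int|h|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|\xi|^2e^{-\varphi}$ \citep[Theorem 4.4.2]{Hor}.
\end{enumerate}

If $E_vg^2<\infty$, then $f=g*\phi$ is entire. Expanding $g(v+\cdot)$ in Hermite polynomials gives
\begin{equation}\label{eq:hermite}
E_vg^2=\norm{f(v+\cdot)}_*^2=\frac1\pi\int_\C|f(v+w)|^2e^{-|w|^2}\,dx\,dy,\qquad|f(v+w)|\le\norm{f(v+\cdot)}_*\,e^{|w|^2/2}.
\end{equation}
The last inequality is Cauchy--Schwarz, and it holds for every entire $f$. Conversely, let $f$ be real entire, with $|f(w)|\le C(1+|x|)e^{\rho y^2/2}$ for some $\rho<1$. Then $f^\sharp(x)=Ef(x+\ii Z)$ is real, and $f^\sharp*\phi=f$ by the mean value property.

\section{The obstacle problem}\label{app:obstacle}

\begin{proof}[Proof of Lemma \ref{lem:obstacle}]
\textbf{The envelope.} By (F2), every $u\in\cU_\infty$ satisfies $u\le C(1+x^2)|y|$ for $|y|\le1/2$. By (F3), the regularization of $u_\theta$ therefore belongs to $\cU_\theta$, and so it equals $u_\theta$. Also $u_\theta(\bar w)=u_\theta(w)$, and $u_\theta\ge y^2/2$ because $y^2/2\in\cU_0$.

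The function $u_\theta$ is harmonic on the open set $\{u_\theta<Q_\theta\}\setminus\R$, since its Poisson modification on a small disc in that set remains in $\cU_\theta$. In particular, it is harmonic on a small upper half-disc centered at $0$, and it tends to zero on the diameter. Schwarz reflection gives the expansion at $0$.

\textbf{Finite $\theta$.} Let $K=\sqrt{1+\theta}$. On the strip $0\le y\le K$ we have $u_\theta\le K^2$, so the maximum principle gives $u_\theta\le Ky$ there. Hence $S(\theta)\le K$. The convex function equal to $|y|$ for $|y|\le1$, and to $(1+y^2)/2$ otherwise, lies in $\cU_0$. Hence $S(0)=1$. Since $Q_\theta$ is concave and nondecreasing in $\theta$, so are $u_\theta$ and $S$. Together with $1\le S\le K$, this makes $S$ continuous on $[0,\infty)$.

We also need the continuity of $u_\theta$. By the strip bound, $\cU_\theta$ is the set of subharmonic minorants of $\tilde Q=\min(Q_\theta,K|y|+y^2/2)$. This function is $y^2/2$ plus a nonnegative Lipschitz function. So $\tilde Q(w+\zeta)\le(1+C|\zeta|)\tilde Q(w)+C|\zeta|$ for $|\zeta|\le1$. By maximality $u_\theta$ satisfies the same inequality, and is therefore continuous.

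\textbf{A uniqueness principle.} Let $h\ge0$ be subharmonic in the upper half-plane, tend to zero at each real point, and satisfy $h\le C(1+x^2)$. We claim that $h=0$. For $\eta>0$, we have $h-C\eta xy\le C$ on the boundary of the sector $\{x>\eta y>0\}$. The sector has opening less than $\pi/2$ and the growth is at most quadratic, so Phragm\'en--Lindel\"of extends the bound to its interior. Let $\eta\to0$, and argue in the same way for $x<0$. This gives $h\le C$, and then $h=0$ by the maximum principle.

\textbf{The case $\theta=\infty$.} The map $w=(2/\sqrt\pi)\sinh\zeta$ takes the strip $0\le\operatorname{Im}\zeta\le\pi/4$ conformally onto $\Omega=\{y\ge0,\ y^2\le x^2+2/\pi\}$. Define
\[
U=\pi^{-1}\operatorname{Im}(2\zeta+\sinh2\zeta)\quad\text{on }\Omega .
\]
Put $U=Q_\infty$ on the rest of the upper half-plane, and $U(\bar w)=U(w)$. With $\vartheta=\pi/2-2\operatorname{Im}\zeta$, a direct computation gives
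\[
\pi(Q_\infty-U)=\vartheta-\sin\vartheta+(1-\cos\vartheta)\cosh(2\operatorname{Re}\zeta)\quad\text{on }\Omega .
\]
This is nonnegative, and it vanishes together with its gradient at $\vartheta=0$. Thus $U$ is $C^1$ off $\R$, with nonnegative Laplacian. As $U\ge0$ and $U=0$ on $\R$, we get $U\in\cU_\infty$.

In the upper half-plane, $u_\infty-U$ is nonnegative and upper semicontinuous. It is subharmonic in the interior of $\Omega$ and zero elsewhere, so it is subharmonic throughout. On $\Omega$ it is at most $Q_\infty\le C(1+x^2)$. The uniqueness principle gives $u_\infty=U$, whence $S(\infty)=2/\sqrt\pi$.

\textbf{Continuity at $\theta=\infty$.} The function $h_\theta=U-u_\theta$ is continuous and nonnegative. On $\{x^2<\theta,\ y>0\}$ it is subharmonic where $u_\theta<Q_\theta$ and zero elsewhere, so it is subharmonic on this half-strip. Its decreasing limit as $\theta\to\infty$ is subharmonic in the upper half-plane, and is at most $U-y^2/2\le(1+x^2)/2$. So the limit is zero. By Dini's theorem and (F2), $S(\infty)-S(\theta)\le2\sup_{|w|\le1}h_\theta\to0$.
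\end{proof}

\section{Upper bounds on the critical separation}

We use one elementary inequality twice. Let $f$ be smooth and even, with $f(0)=0$ and $f(x)\ge c(x^2\wedge|x|)$. Let $0<k<f''(0)/2$. Then for all sufficiently small $b>0$,
\begin{equation}\label{eq:tangent}
f(x)\ge k(2b|x|-b^2)\qquad\text{for all }x\in\R .
\end{equation}
Indeed, $f(x)\ge kx^2$ on a neighborhood of $0$, and $f(x)\ge c'|x|$ outside it.

\subsection{Bounded $\ell$}\label{app:upA}

A function that is feasible for $m$ may have an unbiased estimator with very heavy tails. The next lemma removes this difficulty.

\begin{lemma}\label{lem:density}
Let $f$ be even real entire, with $\norm f_*<\infty$ and $0\le f(x)\le A|x|$. For each $\eta>0$ there is an even function $g$, with $g(x)-\eta|x|$ bounded, such that $\tilde f=g*\phi$ satisfies
\[
c(x^2\wedge|x|)\le\tilde f(x)\le(A+2\eta)|x|,\qquad\norm{\tilde f-f}_*\le2\eta .
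\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of even entire functions with norm $\norm\cdot_*+\sup_\R|\cdot|$. Let $\mathcal B_0$ be the closure in $\mathcal B$ of $\{g*\phi:g\text{ bounded and even}\}$. Put $f_{\rho,s}(w)=f(\rho w)e^{-sw^2/2}$. We claim that $f_{\rho,s}\in\mathcal B_0$ on the connected set $\Gamma=\{\rho,s>0,\ \rho^2+s<1\}$.

Apply Phragm\'en--Lindel\"of to $f(w)e^{\ii w^2/2}/(1+w)$ on $0\le\arg w\le\pi/4$, using \eqref{eq:hermite} on the diagonal. By symmetry, $|f(w)|\le C(1+|w|)e^{|xy|}$ for $|y|\le|x|$. For complex $(\rho,s)$ near a point of $\Gamma$, we therefore have
\[
|f_{\rho,s}(x)|\le C(1+|x|)e^{(|\operatorname{Re}\rho\,\operatorname{Im}\rho|-\operatorname{Re}s/2)x^2},\qquad|f_{\rho,s}(w)|\le Ce^{(|\rho|^2+|s|)|w|^2/2}.
\]
So $(\rho,s)\mapsto f_{\rho,s}$ is locally bounded in $\mathcal B$ on a complex neighborhood of $\Gamma$. It is holomorphic for each fixed $w$. Cauchy's formula and Minkowski's inequality bound its Taylor coefficients in $\mathcal B$, so it is holomorphic with values in $\mathcal B$. If $(\rho,s)\in\Gamma$ and $s>\rho^2$, then $|f_{\rho,s}(w)|\le Ce^{(\rho^2+s)y^2/2}$. In that case $f_{\rho,s}^\sharp$ is bounded and $f_{\rho,s}\in\mathcal B_0$. The identity theorem in $\mathcal B/\mathcal B_0$ proves the claim.

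Taking $\rho$ close to $1$ and then $s$ small gives $\norm{f_{\rho,s}-f}_*\le\eta/2$. Clearly $0\le f_{\rho,s}(x)\le A|x|$. Choose a bounded even $g_0$ for which $e=g_0*\phi-f_{\rho,s}$ has small norm in $\mathcal B$. By taking real parts and subtracting a constant, we may assume that $g_0$ is real and $e(0)=0$. Then $|e(x)|\le C\norm e_{\mathcal B}(x^2\wedge1)$.

Now take $g(x)=g_0(x)+\eta(|x|-E|Z|)$. The function $h(x)=E|x+Z|-E|Z|$ satisfies $c(x^2\wedge|x|)\le h(x)\le|x|$ and $\norm h_*\le1$. So $\tilde f=f_{\rho,s}+e+\eta h$ has the stated properties once $\norm e_{\mathcal B}$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upA}]
Let $(A,f)$ be feasible for $m$, with $\norm f_*<\infty$. Take $g$ and $\tilde f$ from Lemma \ref{lem:density}, and put $T=\sum_ig(X_i)$ and $s=\norm{\tilde f}_*$. The centered summands are bounded by $C(1+|X_i-v_i|)$. Their variance is a bounded continuous function of $v_i$, equal to $s^2$ at zero.

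Consider any sequence with $\norm v_1/d\to0$, so that $\operatorname{Var}_vT\sim ds^2$. For any sequence $x$ with $-C\le x\le Cz$, eventually
\begin{equation}\label{eq:tail}
P_v\big(\pm(T-E_vT)\ge s\sqrt d\,(x+\eta z)\big)\le\bar\Phi(x).
\end{equation}
If $z$ is bounded, this is the central limit theorem. If $z\to\infty$, use Chernoff's bound with parameter $(x+\eta z)/(s\sqrt d)\to0$. It bounds the left side by $\exp(-(x+\eta z)^2/2+o(z^2))$, while the right side is $\exp(-x^2/2+o(z^2))$. The general case follows by taking subsequences.

Reject when $T>(A+2\eta)\lambda+s\sqrt d(z_\alpha+\eta z)$. Since $a\to0$, \eqref{eq:tail} applies to every sequence of null vectors, and the test is valid for large $d$. Fix $0<k<\tilde f''(0)/2$, and define $b\asymp D^{-1/4}$ by
\[
kb^2=(A+2\eta)a+(1+3\eta)sD^{-1/2}.
\]
Take a sequence with $\norm v_1\ge db$. By \eqref{eq:tangent}, $E_vT\ge k(2b\norm v_1-db^2)\ge dkb^2$. The last quantity exceeds the threshold by $s\sqrt d(z_\beta+2\eta z)$. If $\norm v_1/d\to0$, then \eqref{eq:tail} bounds the type-II error by $\bar\Phi(z_\beta+\eta z)<\beta$. If $\norm v_1/d\ge c$, then $E_vT\gtrsim z\sqrt d\,D^{1/4}$, and the sub-Gaussian tail gives the smaller bound $\exp(-cz^2\sqrt D)$.

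So the test is powerful for large $d$, and $\Delta\le b$. Letting $k\uparrow\tilde f''(0)/2$ and $\eta\to0$ gives $\limsup\sqrt D\Delta^2\le A\ell_0+\norm f_*$.
\end{proof}

\subsection{Construction of the correction}\label{app:realize}

\begin{proof}[Proof of Lemma \ref{lem:realize}]
The function $G=F_\eta-F_0$ has exponential type at most $\rho=1-\eta/2$, and it decreases rapidly on $\R$. By (F1), $G_d(w)=G(S(\theta)Nw)$ satisfies
\begin{equation}\label{eq:Gd}
|G_d(w)|\le C(1+N|w|)^{-2}e^{\rho S(\theta)N|y|}.
\end{equation}

\textbf{Choice of weight.} By continuity of $S$, choose a finite $\theta'$ and $\nu\in(0,1/4)$ with $(1-4\nu)S(\theta')>\rho S(\theta_0)$. Here we take $\theta'<\theta_0$ if $\theta_0>0$, and $\theta'=0$ otherwise. Then $\theta'\le\theta$ for large $d$. Put $u=(1-4\nu)u_{\theta'}$. By Lemma \ref{lem:obstacle}, there is a fixed $r>0$ such that $u\ge\rho S(\theta)|y|$ on $|w|\le r$, for large $d$. Let $\chi$ be a smooth cutoff supported in $|w|<r$ and equal to $1$ on $|w|\le r/2$. By \eqref{eq:Gd},
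\[
|\chi G_d|\le Ce^{Nu},\qquad|G_d\bar\partial\chi|\le CN^{-2}e^{Nu}.
\]

\textbf{Holomorphic correction.} By (F4), there is $h$ with $\bar\partial h=G_d\bar\partial\chi$ and
\[
\int|h|^2e^{-2Nu}(1+|w|^2)^{-2}\le CN^{-4}.
\]
Let $V$ be the disc of radius $1/N$ around $w$. The Cauchy--Pompeiu formula gives
\[
|h(w)|\le CN\norm h_{L^2(V)}+\frac CN\sup_V|\bar\partial h|\le\frac CN(1+|w|^2)\sup_Ve^{Nu}.
\]
The function $H=(\chi G_d-h)(\sin w/w)^2$ is entire, and $|\sin w/w|^2\le Ce^{2|y|}/(1+|w|^2)$. We have $\sup_VNu\le(1-4\nu)NQ_{\theta'}(w)+C(1+|y|)$ and $|y|\le Q_{\theta'}\le Q_\theta$. Hence, for large $d$,
\begin{equation}\label{eq:H}
|H(w)|\le Ce^{(1-2\nu)NQ_\theta(w)}\qquad\text{on }\C .
\end{equation}
On the strip $|y|\le1/N$, Lemma \ref{lem:obstacle} gives $\sup_VNu\le C$. Also $|\chi\cdot(\sin w/w)^2-1|\le C|w|^2$ there. With \eqref{eq:Gd}, this gives $|H-G_d|\le C/N$ on the strip.

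Replace $H$ by the average of $H(\pm w)$ and $\overline{H(\pm\bar w)}$. Then add a constant of size $O(1/N)$ so that $H(0)=G_d(0)$. Both bounds persist, and $H$ is now even and real. Since $H-G_d$ has a double zero at $0$, Schwarz's lemma yields
\begin{equation}\label{eq:Hreal}
|H(x)-G_d(x)|\le CN^{-1}(N^2x^2\wedge1)\qquad\text{on }\R .
\end{equation}

\textbf{The statistic.} Put $f_0(v)=F_0(\tau v)/\tau$ and $f_1(v)=H(v/\sqrt N)/\tau$, and let $g=f_0^\sharp-|\cdot|+f_1^\sharp$. Then $f=f_0+f_1$, and \eqref{eq:Hreal} gives the first claim.

Applying (F1) to the bounded function $F_0'$ gives $|f_0(x+\ii y)-|x||\le Ce^{\tau|y|/2}$. So $(f_0^\sharp(x)-|x|)^2\le Ce^{\tau^2/4}\le Ce^{N/\pi}$, and $1/\pi<1-2\nu$. By \eqref{eq:H}, $f_1^\sharp$ is bounded, and \eqref{eq:hermite} gives
\[
E_v(f_1^\sharp)^2\le Ce^{(1-2\nu)N}\int_\R\exp\big((1-2\nu)\min\{(v+x)^2,N\theta\}-x^2\big)\,dx .
\]
The integral is bounded for $|v|\le1$, and it is at most $Ce^{N\theta}=C/\bar a$ for all $v$.
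\end{proof}

\subsection{Unbounded $\ell$}\label{app:upB}

\begin{proof}[Proof of Proposition \ref{prop:upB}]
\textbf{Concentration.} Take $T$ from \eqref{eq:T}, and let $L=\log(8/\alpha\beta)\le Cd/D$. The inequality $e^{[x]_1}\le1+x+x^2$ holds for all real $x$. Hence
\[
E_{v_i}e^{\pm[g]_K/K}\le\exp\big(\pm E_{v_i}g/K+E_{v_i}g^2/K^2\big).
\]
Combine Chernoff's bound with Gaussian concentration for $\norm X_1$. For every $v$, with probability at least $1-4e^{-L}=1-\alpha\beta/2$,
\begin{equation}\label{eq:conc}
\Big|T-\sum_if(v_i)\Big|\le\sqrt{2dL}+KL+\frac1K\sum_iE_{v_i}g^2\le Ce^{-\nu N}\big(d\bar a+\#\{i:|v_i|>1\}\big).
\end{equation}
The last step uses Lemma \ref{lem:realize} and $e^N=\bar a^2D$. We work on this event, and write $\Sigma=\tau^{-1}\sum_iF_\eta(\tau v_i)$. All error terms below are uniform in $v$.

\textbf{The case $t_0>0$.} Let $(A,B,F)$ be feasible for $\Psi$. Then $|x|-B_\eta\le F_\eta(x)\le A|x|$, where
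\[
B_\eta=\frac B{1-\eta}+\sup_x(1-W(\eta x))(|x|-F_0(x))\to B\qquad\text{as }\eta\to0 .
\]
By \eqref{eq:conc} and Lemma \ref{lem:realize}, $T=\Sigma+o(d/\tau)$. So $T\le A\lambda+o(d/\tau)$ under the null, while $T\ge\norm v_1-(B_\eta+o(1))d/\tau$ for every $v$. Thresholding $T$ gives $\tau\Delta\le(A-1)t+B_\eta+o(1)$. This proves the claim for finite $t_0$. For $t_0=\infty$, note that every $B>2\beta_*$ is feasible with $A=1$.

\textbf{The case $t_0=0$.} Now $\bar a=a$ for large $d$. Let $F$ be feasible for $\kappa$, with $F''(0)>0$. Then $F_\eta''(0)=(1-\eta)F''(0)$, $F_\eta>0$ off the origin, and $F_\eta(x)/|x|\to1$ at infinity. Hence $c(x^2\wedge|x|)\le F_\eta(x)\le|x|$. It follows that $\#\{i:|v_i|>1\}\le C\Sigma$ and $\sum_if(v_i)=(1+o(1))\Sigma$. Therefore
\[
T=(1+o(1))\Sigma+o(\lambda).
\]
Under the null, $\Sigma\le\lambda$. Fix $0<k<F_\eta''(0)/2$, and define $b$ by $\tau b=\sqrt{(1+\eta)t/k}\to0$. If $\norm v_1\ge db$, then \eqref{eq:tangent} gives $\Sigma\ge dk\tau b^2=(1+\eta)\lambda$. So the test $I(T>(1+\eta/2)\lambda)$ is valid and powerful for large $d$, and $\Delta\le b$. Finally, $\eta$ can be arbitrarily small and $k$ arbitrarily close to $\kappa$.
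\end{proof}

\section{Lower bounds on the critical separation}\label{app:low}

\subsection{General arguments}

Suppose that two priors give mass $1-o(\alpha\beta)$ to the null and to the alternative, respectively. A valid and powerful test then distinguishes the two mixtures with errors at most
\begin{equation}\label{eq:errors}
\alpha'=(1+o(1))\alpha,\qquad\beta'=(1+o(1))\beta .
\end{equation}
We will show that this is impossible. Note that $e^{-z^2K_d}=o(\alpha\beta)$ whenever $K_d\to\infty$. Since we are bounding lower limits, we may start from an arbitrary subsequence and pass to further subsequences freely.

\begin{proof}[Proof of Lemma \ref{lem:dual}]
For $A\ge1$ and even $g\in L^2(q)\subseteq L^2(\phi)$, consider
\begin{align*}
\mathcal L&=\pi_1(|v|-f)+\pi_0(f-A|v|)+(A-1)a'+\delta\norm g_q\\
&=\pi_1|v|-\pi_0|v|+(A-1)(a'-\pi_0|v|)+\delta\norm g_q-\int g\,(p_1-p_0).
\end{align*}
Its infimum over $(A,g)$ is the objective of \eqref{eq:omega} if $(\pi_0,\pi_1)$ is feasible, and is $-\infty$ otherwise. The pairs $(\pi_0,\pi_1)$ form a weakly compact convex set, on which $\mathcal L$ is continuous and affine. So the maximum is attained. Also $\mathcal L$ is continuous and convex in $(A,g)$, so the minimax theorem of \citet{Sion} gives $\omega=\inf_{A,g}\max_{\pi_0,\pi_1}\mathcal L$. Take $B_1=\max(|v|-f)$ and $B_0=\max(f-A|v|)$ over $[-M,M]$. Both are nonnegative because $f(0)=0$.
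\end{proof}

\begin{lemma}\label{lem:blowup}
Let $s_d\to0$ be positive. Let $F_d$ be even real entire, with $F_d(0)=0$ and $F_d(x)\ge|x|-B_d$ on intervals that exhaust $\R$. Suppose that $B_d/s_d\to b<\infty$, and that $s_dF_d\to F$ locally uniformly on $\C$. Then $F\ge0$ on $\R$, and $k=F''(0)/2$ satisfies $4kb\ge1$.
\end{lemma}

\begin{proof}
The first claim is clear. The entire functions $s_dF_d(w)/w^2$ converge locally uniformly to $F(w)/w^2$. So for each $x>0$ we have $kx^2=\lim F_d(s_dx)/s_d\ge x-b$. This forces $k>0$, and we take $x=1/(2k)$.
\end{proof}

\subsection{Bounded $\ell$}

\begin{proof}[Proof of Proposition \ref{prop:lowA}]
Fix $\rho\in(0,1)$ and put $s=D^{-1/4}$. Use \eqref{eq:omega} with
\[
q=\phi,\qquad M=\log\log D,\qquad a'=\rho\ell_0s^2,\qquad\delta=\rho s^2 .
\]

\textbf{The size of $\omega$.} Suppose that $\omega/s\to\omega_*<\infty$. Lemma \ref{lem:dual} and $\norm f_*\le\norm g_\phi$ give
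\[
\rho\ell_0\,s(A-1)+(B_0+B_1)/s+\rho\norm{sf}_*\le\omega_*+o(1).
\]
By \eqref{eq:hermite} and Montel's theorem, along a subsequence $sf\to F$ locally uniformly and $B_1/s\to b$. Fatou's lemma gives $\norm F_*\le\liminf\norm{sf}_*$. Lemma \ref{lem:blowup} gives $F\ge0$ and $4kb\ge1$, where $k=F''(0)/2$.

If $\ell_0>0$, we may assume that $sA\to A_*<\infty$. Then $F\le A_*|x|$, so $A_*\ell_0+\norm F_*\ge k\,m(\ell_0)$. If $\ell_0=0$, we have $\norm F_*\ge\sqrt2k=k\,m(0)$. In both cases
\[
\omega_*\ge\rho k\,m(\ell_0)+\frac1{4k}\ge\sqrt{\rho\,m(\ell_0)} .
\]
Since $a+D^{-1/3}\ll s$ and $\rho$ is arbitrary, it remains to prove that $a+\Delta\ge\omega-D^{-1/3}$ for large $d$.

\textbf{The priors.} Let $\pi_0,\pi_1$ attain $\omega$, and draw the coordinates of $v$ independently from $\pi_j$. If $\ell_0=0$, then $\pi_0$ is the point mass at zero. Otherwise, Bernstein's inequality shows that $\norm v_1>\lambda$ has probability at most $\exp(-cz^2\sqrt D/M)$ under $\pi_0$. By Hoeffding's inequality, $\norm v_1<d(\omega-D^{-1/3})$ has probability at most $\exp(-2z^2D^{1/3}/M^2)$ under $\pi_1$. Both probabilities are $o(\alpha\beta)$.

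\textbf{The likelihood ratio.} We have $\pi_0v^2\le Ma'$, and $\pi_1v^2-\pi_0v^2=\int(x^2-1)(p_1-p_0)\le\sqrt2\delta$. By symmetry, $p_j/\phi=\int e^{-v^2/2}\cosh(vx)\,d\pi_j(v)$. Hence for large $d$,
\[
p_j\ge\phi/2,\qquad|p_j/\phi-1|\le R:=CMD^{-1/2}e^{(M+1)|x|}.
\]
Here $\int R^n\phi=D^{-n/2+o(1)}$ for each fixed $n$. Let $J=\int(p_1-p_0)^2/\phi$. We may assume that $DJ\to\rho_1^2$, where $0\le\rho_1\le\rho$.

Fix $u\in[0,1]$. Put $p_u=(1-u)p_0+up_1$ and $Y=p_j/p_u-1$. Then $|\log(1+Y)|\le CR$ and $\log(1+Y)=Y-Y^2/2+O(R^3)$. Under $p_u$ we have $EY=0$ and $EY^2=(j-u)^2J+O(D^{-3/2+o(1)})$. So under $p_u^{\otimes d}$, the sum $\Lambda_j=\sum_i\log(p_j/p_u)(X_i)$ satisfies
\begin{equation}\label{eq:llr}
E\Lambda_j=-\tfrac12(j-u)^2\rho_1^2z^2+o(z^2),\qquad\operatorname{Var}\Lambda_j=(j-u)^2\rho_1^2z^2+o(z^2).
\end{equation}
The third absolute moments of its summands add up to $o(z^2)$. Now suppose that a test $\psi$ achieves \eqref{eq:errors}.

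\textbf{Bounded $z$.} We may assume that $\alpha$ and $\beta$ converge, and we use the same letters for their positive limits. Take $u=0$. By Lyapunov's theorem, $\Lambda_1$ converges in law to $\mathcal N(-\rho_1^2z^2/2,\rho_1^2z^2)$. Le Cam's lemmas and the Neyman--Pearson lemma show that the limiting type-II error is at least $\Phi(z_\alpha-\rho_1z)>\Phi(-z_\beta)=\beta$. This is a contradiction.

\textbf{Unbounded $z$.} We may assume that $z\to\infty$ and $z_\alpha/z\to u\in[0,1]$. Then $\log(1/\alpha)=u^2z^2/2+o(z^2)$ and $\log(1/\beta)=(1-u)^2z^2/2+o(z^2)$. If $u>0$, put $K=\rho u^2z^2/2$. Since $\rho_1^2<\rho$, \eqref{eq:llr} and Chebyshev's inequality give, under $p_u^{\otimes d}$,
\[
E\psi\le P(\Lambda_0<-K)+e^K\alpha'\to0 .
\]
If $u=0$, then $E\psi\le\alpha'$ directly. So $E\psi\le\alpha+o(1)$ in both cases. In the same way, $E(1-\psi)\le\beta+o(1)$. Adding the two bounds contradicts \eqref{eq:assume}.
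\end{proof}

\subsection{Unbounded $\ell$}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Write $\xi=S(\theta)Nw$. Choose $C_0\ge1$ such that $|G_d(\xi)|\le C_0|\xi+\ii|$ for real $w$ with $|w|\le\sqrt N$. Define
\[
h_d(w)=\frac1N\log^+\frac{|G_d(\xi)|}{C_0|\xi+\ii|}\quad\text{for }y\ge0,\qquad h_d(\bar w)=h_d(w).
\]
On the strip $|x|<\sqrt N$, this function is continuous, nonnegative, zero on $\R$ and subharmonic off $\R$. So it is subharmonic on the strip, where $h_d\le Q_\theta+o(1)$. By (F2) and (F3), the regularization of $\limsup h_d$ lies in $\cU_{\theta_0}$. Hence $\limsup h_d\le u_{\theta_0}$.

Given $\eta>0$, choose $r$ such that $u_{\theta_0}\le(S(\theta_0)+\eta)|y|$ on $|w|<2r$. By (F3), $h_d-(S(\theta_0)+\eta)|y|\le o(1)$ uniformly on $|w|\le r$. Applying (F2) to this difference gives $h_d\le(S(\theta_0)+2\eta)|y|$ on $|w|\le r/2$, for large $d$. Since $S\ge1$, it follows that
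\[
|G_d(\xi)|\le C_0(1+|\xi|)e^{(1+3\eta)|\operatorname{Im}\xi|}\qquad\text{for }|\xi|\le Nr/2\text{ and large }d .
\]
Montel's theorem gives a convergent subsequence. As $\eta$ is arbitrary, its limit lies in $\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lowB}]
Put $\gamma=\bar a/N$ and $\bar t=t\wedge1$. Let $\mu$ put mass $1-\gamma$ at zero and spread mass $\gamma$ uniformly on $[-N,N]$. Use \eqref{eq:omega} with
\[
q=\mu*\phi,\qquad M=N,\qquad a'=a-\gamma,\qquad\delta=1/(N\sqrt D).
\]

\textbf{The priors.} Let $\pi_0,\pi_1$ attain $\omega$, and put $\pi_j'=(1-1/N)\pi_j+\mu/N$. Since $\mu|v|=\bar a/2\le a'$, we have $\pi_0'|v|\le a'$. Draw $v_1,\dots,v_{d-1}$ independently from $\pi_j'$. Under both priors, set
\[
v_d=\lambda-(d-1)(\pi_0'|v|+\gamma)\ge0 .
\]
By Hoeffding's inequality, the first prior has $\norm v_1\le\lambda$, and the second has
\[
\norm v_1\ge\lambda+(d-1)\big((1-1/N)\omega-2\gamma\big),
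\]
each outside an event of probability at most $\exp(-d\gamma^2/N^2)=\exp(-z^2e^N/N^4)=o(\alpha\beta)$.

The densities $p_j'=\pi_j'*\phi$ are at least $q/N$. So the sum of the two Kullback--Leibler divergences between the mixtures is
\[
(d-1)\int(p_1'-p_0')\log\frac{p_1'}{p_0'}\le d\int\frac{(p_1'-p_0')^2}{p_0'\wedge p_1'}\le dN\delta^2=\frac{z^2}N .
\]
By data processing \citep[Theorem 2.1]{Kim}, a test with errors \eqref{eq:errors} forces this sum to be at least
\[
(1-\alpha'-\beta')\log\frac{(1-\alpha')(1-\beta')}{\alpha'\beta'}\gtrsim z^2 .
\]
So no such test exists for large $d$. Since $\tau\gamma\le\tau\bar t/N\ll\sqrt{\bar t}$, we conclude that
\begin{equation}\label{eq:reduce}
\tau\Delta\ge(1-o(1))\tau\omega-o(\sqrt{\bar t}\,).
\end{equation}

\textbf{Compactness of the dual solutions.} We may assume that $\tau\omega/\sqrt{\bar t}\to\omega_*<\infty$, since otherwise \eqref{eq:reduce} suffices. Take $f$ from Lemma \ref{lem:dual}, and put $F_d(x)=\tau f(x/\tau)$. Then
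\begin{gather}
|x|-\tau B_1\le F_d(x)\le A|x|+\tau B_0\qquad\text{for }|x|\le\tau N,\label{eq:band}\\
(1-1/N)(A-1)t+\tau B_0+\tau B_1+\tau\delta\norm g_q\le(\omega_*+o(1))\sqrt{\bar t}.\label{eq:cost}
\end{gather}
In particular $\sqrt{\bar t}A\le C$, so $G_d=\sqrt{\bar t}F_d$ satisfies the first hypothesis of Lemma \ref{lem:compact}. Since $\bar t\le\tau\bar a$, \eqref{eq:cost} also gives
\[
\sqrt{\bar t}\,\tau\norm g_q\le C\bar tN\sqrt D\le CN^{3/2}e^{N/2}.
\]
Now $\norm g_q^2=\int E_vg^2\,d\mu(v)$, so $E_0g^2\le2\norm g_q^2$. Also, each $x\in[-N,N]$ is within distance $1$ of some $v$ with $E_vg^2\le2N^2\norm g_q^2/\bar a$. Apply \eqref{eq:hermite} at $0$ and at this $v$. As $1/\bar a=e^{N\theta}$, we get
\[
|f(x+\ii y)|\le CN\norm g_q\exp\big(\tfrac12y^2+\tfrac12\min(x^2,N\theta)\big)\qquad\text{for }|x|\le N .
\]
Since $G_d(S(\theta)Nw)=\sqrt{\bar t}\,\tau f(\sqrt Nw)$, the second hypothesis holds as well. So along a subsequence, $G_d\to G\in\cE$.

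\textbf{The case $t_0=0$.} We may assume that $\sqrt tA\to A_*$ and $\tau B_1/\sqrt t\to b$. By \eqref{eq:band} and Lemma \ref{lem:blowup}, we have $0\le G\le A_*|x|$ and $4kb\ge1$, where $k=G''(0)/2$. The definition of $\kappa$ gives $k\le\kappa A_*$. By \eqref{eq:cost},
\[
\omega_*\ge A_*+b\ge2\sqrt{A_*b}\ge\kappa^{-1/2}.
\]

\textbf{The case $t_0>0$.} Now $F_d\to F\in\cE$, and we may assume that $A\to A_*$ and $\tau B_j\to b_j$. By \eqref{eq:band},
\[
|x|-b_0-b_1\le F(x)-b_0\le A_*|x|\qquad\text{on }\R .
\]
If $t_0<\infty$, then \eqref{eq:cost} gives $\lim\tau\omega\ge(A_*-1)t_0+b_0+b_1\ge\Psi(t_0)$. If $t_0=\infty$, it forces $A_*=1$, and so $\lim\tau\omega\ge b_0+b_1\ge2\beta_*$. In each case \eqref{eq:reduce} completes the proof.
\end{proof}

\section{Proof of the main theorem and bounds on $\kappa$}\label{app:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\ell=O(1)$ follows from Propositions \ref{prop:upA} and \ref{prop:lowA} by taking subsequences, because $m$ is continuous and positive.

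Next we find the limits of $\Psi$. Let $t_n$ tend to $0$ or to $\infty$, and take $\alpha=\beta=1/4$. For fixed $n$, the choice $a=t_n/\sqrt{\log d}$ gives $\ell\to\infty$ and $t\to t_n$. So $\tau\Delta\to\Psi(t_n)$ by Propositions \ref{prop:upB} and \ref{prop:lowB}. Choose $d_n\to\infty$ such that $\ell\ge n$, $|t/t_n-1|\le1/n$ and $|\tau\Delta-\Psi(t_n)|\le(t_n\wedge1)/n$. The same propositions, applied along $d_n$, give $\Psi(t_n)\sim\sqrt{t_n/\kappa}$ or $\Psi(t_n)\to2\beta_*$, respectively. In particular $\Psi>0$ on $(0,\infty)$.

The two propositions now say that $\tau\Delta\sim\Psi(t)$ under \eqref{eq:regular}. By taking subsequences, this holds whenever $\ell\to\infty$.

The same diagonal argument applies to $m$. Given $\ell_n\to\infty$, take $\ell=\ell_n$, and choose $d_n$ so large that $\sqrt D\Delta^2\sim m(\ell_n)$, $\theta\to\infty$ and $t\to0$. Then $\sqrt D\Delta^2\sim\ell_n/(\kappa\tau)$ and $\tau^2\sim(8/\pi)\log\ell_n$. This is the stated limit. Finally, $m$ is concave, nondecreasing and unbounded, so it is strictly increasing.
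\end{proof}

Theorem \ref{thm:informal} follows from \eqref{eq:tau}. In the interpolation regime, $N\sim\log(\lambda^2/d)$ and $t\to0$. For $\lambda\gtrsim d/\sqrt{\log d}$, we have $\theta\to0$ and $\tau\sim\sqrt{\log d}$.

\begin{proof}[Proof that $0.818<\kappa<0.872$]
Writing $F=xh$, we see that $\kappa$ is the supremum of $h'(0)$ over odd real entire $h$ of type at most $1$ with $0\le h\le1$ on $(0,\infty)$. The interpolation formula behind Bernstein's inequality \citep[Chapter 11]{Boas} gives
\[
h'(0)=\frac8{\pi^2}\sum_{n\ge0}\frac{(-1)^nh((2n+1)\pi/2)}{(2n+1)^2}\le\frac8{\pi^2}\sum_{n\ge0}\frac1{(4n+1)^2}<0.872 .
\]
For the lower bound, take $h(x)=\frac12\sin x+\frac1\pi\operatorname{Si}(x)$, so that $h'(0)=\frac12+\frac1\pi>0.818$. On $[0,2]$ we have $0\le h\le1$, because $\operatorname{Si}(1.9)<\pi/2$ and $\frac12\sin1.9+\frac1\pi\operatorname{Si}(2)<1$. For $x\ge2$, let $I_j=\int_0^\infty s^je^{-xs}(1+s^2)^{-1}ds$. Then
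\[
\pi(h-\tfrac12)=(\tfrac\pi2-I_1)\sin x-I_0\cos x ,
\]
so it suffices to show that $I_0^2+I_1^2\le\pi I_1$. We have $I_0\le x^{-1}$ and $I_1\le x^{-2}$, and Jensen's inequality gives $I_1\ge(x^2+6)^{-1}$. The claim follows from $(1+x^{-2})(1+6x^{-2})\le25/8<\pi$.
\end{proof}

\end{document}
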